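\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{Quest}{Question}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{Exa}[Lem]{Example}

\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\renewcommand{\S}{\mathcal S}
\renewcommand{\L}{\mathcal L}
\renewcommand{\O}{\mathcal O}
\newcommand{\ze}{\mathbb Z}
\newcommand{\ep}{\epsilon}
\newcommand{\ui}{{\underline i}}
\newcommand{\ol}{\overline}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Simp}{Simp}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{The degree-$d$ Abel--N\'eron map and sets of nested tails}
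\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Let $f\colon\C\to B$ be a regular model of a pointed curve. We give a modular description of the Abel--N\'eron map of $f$ in every degree, in terms of nested tails of the special fiber. The special fiber and the polarization are arbitrary. If the special fiber is reduced, the target can be any fine compactified Jacobian of $f$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
For a smooth projective curve $C$ with a point $P$, the degree-$d$ Abel--Jacobi map sends $(Q_1,\dots,Q_d)$ to the class of $\O_C(dP-Q_1-\dots-Q_d)$. Its fibers recover the complete linear series of degree $d$. For this reason its degenerations are a tool in the study of limit linear series (see \cite{EO}).

Let $f\colon\C\to B$ be a regular model of a smooth curve over a Henselian DVR. Let $C_1,\dots,C_p$ be the components of the special fiber $C$, and fix a section through a point $P$ of $C_1$. The N\'eron mapping property extends the Abel--Jacobi map of the generic fiber to the $B$-smooth locus $\dot\C^d$ of $\C^d$. The extension is called the \emph{Abel--N\'eron map}. For nodal $C$, its target is the locus of line bundles in the compactified Jacobian of Esteves, which parametrizes quasistable sheaves (see \cite{E}, \cite{K}, \cite{MV}). To say which line bundle the map assigns to a point, one has to answer the following question.

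\begin{Quest}
Let $Q_1,\dots,Q_d$ be smooth points of $C$, lying on $C_{i_1},\dots,C_{i_d}$. For which divisor $A=\sum a_iC_i$ is the line bundle
$$\O_C(dP-Q_1-\dots-Q_d)\otimes\O_\C(-A)|_C$$
$C_1$-quasistable?
\end{Quest}

For nodal curves, Caporaso and Esteves gave the answer for $d=1$ in \cite[Lemma 4.9]{CE}: $A$ is a sum of nested 1-tails. Pacini gave the answer for $d=2$ in \cite{P1}, using nested 1-tails, 2-tails and 3-tails. Curves of compact type and curves with two components are treated in every degree in \cite{CP} and \cite{ACP}. Later work deals with other polarizations in degree 1 (see \cite{SS}, \cite{AAP1}), with resolutions of the degree-2 map (see \cite{CEP}, \cite{P2}, \cite{AAP2}), and with toric resolutions of the universal Abel--Jacobi map (see \cite{H}, \cite{AP}). In the criteria of \cite{ACP} and \cite{AAP1} for resolving the degree-$d$ map, the integers $a_i$ are an input, known to exist by semistable reduction.

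We answer the question for every $d$. In degree 2, distinct tails occurring in $A$ have no terminal point in common. This is no longer possible in degree 3 (Example \ref{triangle}), so we keep count of how the tails meet. Set $k_Z:=-Z\cdot Z$ and list each point twice:
$$(v_0,v_1,\dots,v_{2d-1}):=(i_1,i_1,i_2,i_2,\dots,i_d,i_d).$$
For $s=1,\dots,2d-1$, consider the tails $Z$ which contain $C_{v_s}$, do not contain $C_1$, and satisfy
\begin{equation}\label{rule}
k_Z-2\sum_{0<t<s}\ \sum_{W\in\T^t}W\cdot Z=\#\{t: 0\le t<s,\ C_{v_t}\subseteq Z\}.
\end{equation}
Take the smallest of them, then the smallest one whose complement is disjoint from it, and so on. Let $\T^s$ be the set of tails so obtained.

\begin{thm}
Let $f\colon\C\to B$ be a regular model with a section. The special fiber $C$ need not be nodal or reduced. Let $d\ge1$, and let $Q_1,\dots,Q_d$ be smooth points of $C$.
\begin{enumerate}[(i)]
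\item The divisor $A=\sum_{s=1}^{2d-1}\sum_{Z\in\T^s}Z$ answers the Question. For nodal curves and $d=1,2$, these are the tails of \cite{CE} and \cite{P1}.
\item The divisor $A$ is also the sum of $d$ sets of nested tails, where the tails $Z$ of the $n$-th set contain $Q_n$, do not contain $P$, and satisfy $k_Z\le 2n-1$. None of the bounds $1,3,\dots,2d-1$ can be lowered.
\item Suppose $C$ reduced. Consider the systems of $2d$ paths in the dual graph which start at $v_0,\dots,v_{2d-1}$, one path ending at the vertex $v$ and the others at the vertex $1$. Let $\theta_v$ be the least value of $\sum_e\lfloor n_e^2/4\rfloor$, where $n_e$ is the number of paths through the edge $e$. Then $a_v=\theta_1-\theta_v$.
\item The construction in (i) extends to every polarization and every Abel map. If $C$ is reduced, there is a construction by tails for every fine compactified Jacobian of $f$, whether or not it comes from a polarization. In all cases the resulting divisor is the sum of $d$ sets of nested tails, and the Abel--N\'eron map is induced by the invertible sheaf $\dot\L$ in \eqref{Ldot}.
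\end{enumerate}
\end{thm}

The precise form of (iv) is Theorem \ref{main}. For it we show that the line bundles in any fine compactified Jacobian of $f$ are cut out by a V-stability condition (Proposition \ref{classif}). For nodal curves this is a theorem of Viviani \cite{V}, building on \cite{PT}, and we reduce to that case. Fava, Pagani and Viviani ask in \cite{FPV} for such a classification for planar singularities; we treat only line bundles in the fine case. Like \cite{P1}, this paper concerns $\dot\C^d$, and does not resolve the Abel map on all of $\C^d$.

Several ideas come from elsewhere. The link between stability and the minima of a quadratic function goes back to Oda and Seshadri \cite{OS}. The use of level sets and of lattices of minimizers is standard in discrete convex analysis \cite{Mu}. For a reduced curve, our construction is a form of the successive shortest path method for minimum cost flows \cite{AMO}, and Backman used flows to compute break divisors in \cite{Ba}. Proposition \ref{least} is a monotone version of the reduction procedures of \cite{E} and \cite{FPV}, modeled on the least action principle for chip-firing (see \cite{BS}).

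\subsection{Notation and Terminology}

Throughout, $B$ is the spectrum of a Henselian DVR $R$ with algebraically closed residue field $k$ and quotient field $K$. A \emph{regular model} is a flat projective morphism $f\colon\C\to B$, where $\C$ is regular and $\C_K$ is a smooth, geometrically connected curve. We fix a section with image $\Sigma$, meeting the special fiber $C=\sum m_iC_i$ at a point $P$ of $C_1$. We call $C_i$ \emph{simple} if $m_i=1$. Smooth points of $C$, such as $P$, lie on simple components.

Let $\Div:=\bigoplus\ze C_i$, and let $\ep_i(A)$ be the coefficient of $C_i$ in $A$. We order $\Div$ coefficientwise, and write $\wedge$ and $\vee$ for minimum and maximum. Set
$$\pr{A}{A'}:=-A\cdot A',\qquad k_A:=\pr AA.$$
By Zariski's lemma this form is positive semidefinite, with kernel $\ze C$. Congruences in $\Div$ are modulo $\ze C$. If $A$ and $A'$ are effective and have no common component, then $A\cdot A'\ge0$, with equality exactly when they are disjoint.

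A \emph{subcurve} is a divisor $Z$ with $0<Z<C$, and its \emph{complement} is $Z^c:=C-Z$. We call $Z$ \emph{connected} if $X\cdot Y>0$ whenever $Z=X+Y$ with $X,Y>0$. A \emph{tail} is a connected subcurve with connected complement; it is an \emph{$s$-tail} if $k_Z=s$. For subcurves $W$ and $Z$, we write $W\lhd Z$ if $W$ and $Z^c$ are disjoint. This relation is transitive, and it implies $W<Z$ and $\pr WZ=0$. A \emph{set of nested tails} is a possibly empty set of tails $W_0\lhd\dots\lhd W_m$. For nodal curves, tails and the relation $\lhd$ are those of \cite{P1}, but we let $k_W$ vary within a nested set. If $\T$ is a collection of tails, possibly with repetitions, then $[\T]$ denotes its sum.

The \emph{twists} of a line bundle $L$ on $C$ are the line bundles $L(A):=L\otimes\O_\C(A)|_C$, for $A$ in $\Div$. We have $\deg_ZL(-A)=\deg_ZL+\pr AZ$.

\section{Jacobians and Abel maps for regular models}\label{jac}

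\noindent
A \emph{polarization of degree $\ell\in\ze$} is a linear form $\mu\colon\Div\to\mathbb Q$ with $\mu(C)=\ell$. Every polarization by a vector bundle as in \cite{E} gives such a form, and the canonical polarization of \cite{P1} gives $\mu=0$. Fix an even integer $r>0$ such that $r\mu$ is integral. If $\mu=0$, we take $r=2$.

A \emph{weight} is a linear form $x\colon\Div\to\frac1r\ze$ with $x(C)=0$. For $A$ in $\Div$, set
$$\beta_x(A):=x(A)+\frac{k_A}2\in\frac1r\ze,\qquad x^A:=x+\pr A{\cdot}.$$
Both depend only on the congruence class of $A$. We call $x$ \emph{semistable} if $\beta_x(Z)\ge0$ for every subcurve $Z$. If $C_u$ is simple, we call $x$ \emph{$C_u$-quasistable} if moreover $\beta_x(Z)>0$ whenever $Z$ contains $C_u$. Equivalently,
\begin{equation}\label{qs}
\beta_x(Z)\ge\ep_u(Z)/r\quad\text{for every subcurve }Z.
\end{equation}
These terms apply to a line bundle $L$ of degree $\ell$ on $C$ through its weight $x_L(A):=\deg_AL-\mu(A)$. The weight of $L(-A)$ is $x_L^A$.

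If $C$ is reduced, let $\Simp^\ell_{\C/B}$ be the scheme of simple torsion-free rank 1 sheaves of degree $\ell$ on $\C/B$ (see \cite[Theorem B]{E}). A \emph{fine compactified Jacobian of $f$} is an open subscheme of it which contains the generic fiber and is proper over $B$. Not all of them come from polarizations, even for nodal curves (see \cite[Theorems C and D]{V}).

The target of our maps is an open subspace $J$ of $\Pic^\ell_{\C/B}$ of one of two types.
\begin{itemize}
\item[(A)] The fiber $C$ is arbitrary, and $J$ consists of the generic fiber and of the line bundles on $C$ that are $C_1$-quasistable for a polarization $\mu$.
\item[(B)] The fiber $C$ is reduced, and $J$ is the locus of line bundles in a fine compactified Jacobian of $f$.
\end{itemize}
We will verify the following properties in both cases.
\begin{itemize}
\item[(J1)] For each line bundle $M$ of degree $\ell$ on $C$, there is a unique $A$ in $\Div$ such that $\ep_1(A)=0$ and $M(-A)$ is in $J$. We call $A$ the \emph{twister} of $M$.
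\item[(J2)] If $L$ and $L'$ are line bundles on $C$ in $J$, then $\deg_ZL'-\deg_ZL<k_Z$ for every tail $Z$.
\end{itemize}

By Raynaud's theorem, the N\'eron model of $\Pic^\ell_{\C_K}$ is the quotient of $\Pic^\ell_{\C/B}$ by the \'etale group of twists (see \cite[Section 9.5]{BLR}). By (J1), the quotient map is \'etale and bijective on $J$, so it identifies $J$ with the N\'eron model.

Let $\L$ be a line bundle of relative degree $\ell$ on $\C$. The Abel map of $\C_K$ taking $(Q_1,\dots,Q_d)$ to $\L_K(d\Sigma_K-\sum Q_n)$ extends uniquely to the \emph{Abel--N\'eron map}
$$\alpha^d_\L\colon\dot\C^d\longrightarrow J.$$
This map depends only on $\L_K$. So, by (J1), we may and will assume that $L:=\L|_C$ is in $J$. The \emph{Abel--Jacobi case} is type (A) with $\mu=0$ and $\L=\O_\C$.

\section{Tails of special fibers}

\noindent
For $A$ in $\Div$ and $t$ in $\ze$, set $A^{[t]}:=((A-tC)\vee0)\wedge C$. The \emph{level curves} of $A$ are those $A^{[t]}$ which differ from $0$ and $C$, listed with repetitions.

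\begin{Lem}\label{level}
Let $Z_1\le\dots\le Z_m$ be the level curves of $A$. Then $A\equiv\sum Z_j$. For $j<h$ we have $\pr{Z_j}{Z_h}\ge0$, with equality if and only if $Z_j\lhd Z_h$. In particular, $\sum k_{Z_j}\le k_A$.
\end{Lem}

\begin{proof}
Adding a multiple of $C$, we may assume $A\ge0$, and then $A=\sum_{t\ge0}A^{[t]}$. Let $s<t$. If $C_i$ occurs in $A^{[t]}$, then $\ep_i(A)>(s+1)m_i$, so $C_i$ does not occur in $C-A^{[s]}$. Hence $Z_j$ and $Z_h^c$ have no common component. It remains to note that $\pr{Z_j}{Z_h}=Z_j\cdot Z_h^c$.
\end{proof}

\begin{Lem}\label{decomp}
Every $A$ in $\Div$ is congruent to a sum of tails $Z_1+\dots+Z_m$ such that, for $j\ne h$,
\begin{enumerate}[(i)]
\item $\pr{Z_j}{Z_h}\ge0$;
\item if $\pr{Z_j}{Z_h}=0$, the two tails share a simple component, and neither contains $C_1$, then $Z_j\lhd Z_h$ or $Z_h\lhd Z_j$.
\end{enumerate}
\end{Lem}

\begin{proof}
By Lemma \ref{level}, $A$ is congruent to a sum of subcurves $Z_1+\dots+Z_m$. Among such sums, first minimize $\sum k_{Z_j}$, then maximize $m$, and then maximize $\sum|Z_j|^2$, where $|Z|:=\sum_i\ep_i(Z)$. This is possible because $k_Z\ge1$ for every subcurve $Z$.

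Suppose $Z_j=X+Y$, with $X,Y>0$ and $X\cdot Y\le0$. Then $k_X+k_Y\le k_{Z_j}$, and replacing $Z_j$ by $X$ and $Y$ contradicts our choice. If $Z_j^c$ has such a decomposition, replace $Z_j$ by $X^c$ and $Y^c$ instead. So every $Z_j$ is a tail.

If $\pr{Z_j}{Z_h}<0$, replacing $Z_j$ and $Z_h$ by the level curves of their sum lowers $\sum k_{Z_j}$. This proves (i).

Under the hypotheses of (ii), the divisor $Z_j+Z_h$ has exactly two level curves, namely $U:=(Z_j+Z_h)\wedge C$ and $U':=Z_j+Z_h-U$. We have
$$k_U+k_{U'}+2\pr{U'}U=k_{Z_j}+k_{Z_h}.$$
Minimality and Lemma \ref{level} give $\pr{U'}U=0$ and $U'\lhd U$. Since $U\ge Z_j$ and $U\ge Z_h$, the maximality of $\sum|Z_j|^2$ forces $\{U,U'\}=\{Z_j,Z_h\}$.
\end{proof}

\begin{Prop}\label{structure}
Let $d\ge0$, let $C_{i_1},\dots,C_{i_d}$ be simple components, and let $A$ be in $\Div$, with $\ep_1(A)=0$. Set $q:=\sum_n\ep_{i_n}$ and $y:=d\ep_1-q+\pr A\cdot$. Assume that $y(Z)<k_Z$ for every tail $Z$. Then
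$$A=[\N^1]+\dots+[\N^d],$$
where $\N^n$ is a set of nested tails containing $C_{i_n}$ and not $C_1$. In particular, $A=0$ if $d=0$. Moreover, the sets can be chosen with the following properties.
\begin{enumerate}[(i)]
\item If $y(Z)<k_Z/2$ for every tail $Z$ not containing $C_1$, then $k_Z\le2n-1$ for every $Z$ in $\N^n$.
\item If $C$ is reduced, the tails used are the connected components of the level curves of $A$.
\end{enumerate}
\end{Prop}

\begin{proof}
Take $Z_1,\dots,Z_m$ as in Lemma \ref{decomp}, and set $\nu_j:=\sum_{h\ne j}\pr{Z_h}{Z_j}\ge0$. Then $\pr A{Z_j}=k_{Z_j}+\nu_j$. If $Z_j$ contained $C_1$, we would have $y(Z_j)\ge k_{Z_j}$. So no $Z_j$ contains $C_1$. It follows that $A=\sum Z_j$ and
$$q(Z_j)-\nu_j=k_{Z_j}-y(Z_j)>0.$$

We label $Z_1,\dots,Z_m$ in turn by integers in $\{1,\dots,d\}$. Call $n$ \emph{available} for $Z_j$ if $Z_j$ contains $C_{i_n}$ and no $Z_h$ with $h<j$ and $\pr{Z_h}{Z_j}\ne0$ has label $n$. There are at most $\nu_j$ such $Z_h$, so at least $q(Z_j)-\nu_j$ labels are available. Give $Z_j$ the largest one. By item (ii) of Lemma \ref{decomp}, the tails with label $n$ form a nested set $\N^n$.

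Under the hypothesis of (i), the label $n$ of $Z_j$ satisfies $n\ge q(Z_j)-\nu_j>k_{Z_j}/2$, as required.

Suppose $C$ reduced. We have seen that $A\ge0$, so $A$ is the sum of the connected components of its level curves. Let $T$ be one of them. Suppose that a connected component $Y$ of $T^c$ does not contain $C_1$. Then $Y$ is a tail, and the coefficient of $A$ drops wherever we pass from $T$ to $Y$. Hence $y(Y^c)\ge\pr A{Y^c}\ge k_Y$, a contradiction. So $T$ is a tail. Two of these tails are either disjoint, or satisfy $T\le T'$ and $\pr T{T'}=T\cdot(T')^c$. Thus they have both properties in Lemma \ref{decomp}, and we may use them as the $Z_j$.
\end{proof}

The case $d=0$ shows that (J2) implies the uniqueness in (J1).

\section{Sets of nested tails}\label{nested}

\noindent
In this section $J$ is of type (A). Expanding the quadratic form, we get, for every weight $x$,
\begin{gather}
\beta_{x^A}(Z)=\beta_x(A+Z)-\beta_x(A),\label{shift}\\
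\beta_x(A+X)+\beta_x(A+Y)=\beta_x(A)+\beta_x(A+X+Y)+X\cdot Y.\label{square}
\end{gather}
The effective divisors $A-A\wedge A'$ and $A'-A\wedge A'$ have no common component, so \eqref{square} gives
\begin{equation}\label{submod}
\beta_x(A\wedge A')+\beta_x(A\vee A')\le\beta_x(A)+\beta_x(A').
\end{equation}

\begin{Lem}\label{typeA}
Properties (J1) and (J2) hold for targets of type (A).
\end{Lem}

\begin{proof}
One of $Z$ and $Z^c$ contains $C_1$, so
$$k_Z-\deg_ZL'+\deg_ZL=\beta_{x_L}(Z)+\beta_{x_{L'}}(Z^c)>0.$$
This is (J2). It remains to prove the existence in (J1). Set $x:=x_M$. On the lattice $\ep_1=0$ our form is positive definite, so $\beta_x$ has a finite nonempty set of minimizers there. By \eqref{submod}, there is a smallest minimizer $A$. By \eqref{shift}, $x^A$ is semistable. If $Z$ contains $C_1$, then $\beta_{x^A}(Z)=\beta_x(A-Z^c)-\beta_x(A)$, which is positive because $A$ is the smallest minimizer.
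\end{proof}

The next result describes how a quasistable weight has to be twisted when the base component changes.

\begin{Prop}\label{greedy}
Let $x$ be a $C_1$-quasistable weight and $C_v$ a simple component. Let $\S$ be the set of tails $Z$ containing $C_v$ such that $\beta_x(Z)=0$. There is a set of nested tails
$$\T(x,v)=\{W_0,\dots,W_{N-1}\},\qquad N\ge0,$$
where $W_0$ is the smallest element of $\S$, each further $W_t$ is the smallest $Z$ in $\S$ with $W_{t-1}\lhd Z$, and the sequence stops exactly when there is no such $Z$. No $W_t$ contains $C_1$, and the weight $x^{[\T(x,v)]}$ is $C_v$-quasistable.
\end{Prop}

\begin{proof}
\emph{First Step.} Call a subcurve $Z$ \emph{tight} if $\beta_x(Z)=0$. Tight subcurves do not contain $C_1$. If $Z_1\le\dots\le Z_m$ are the level curves of a divisor $A$, then
$$\beta_x(A)=\sum_j\beta_x(Z_j)+\sum_{j<h}\pr{Z_j}{Z_h}\ge0.$$
By Lemma \ref{level}, the elements of
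$$\M:=\{A\in\Div:\ep_1(A)=0,\ \beta_x(A)=0\}$$
are therefore exactly the sums of $\lhd$-chains of tight subcurves. The set $\M$ is finite, and it is closed under $\wedge$ by \eqref{submod}.

Let $N$ be the maximum of $\ep_v$ on $\M$. For $0\le t\le N$, let $A_t$ be the smallest element of $\M$ with $\ep_v\ge t$. A subset of a chain is a chain, so $A_t$ is the sum of a chain of exactly $t$ tight subcurves, each containing $C_v$.

\smallskip
\emph{Second Step.} We construct tight subcurves $W_0\lhd\dots\lhd W_{N-1}$ with $A_t=W_0+\dots+W_{t-1}$ for all $t$. Suppose that $W_0,\dots,W_{t-1}$ are given and $t<N$. Write $A_{t+1}$ as the sum of a chain $Z_0\lhd\dots\lhd Z_t$ as in the first step. Then $A_t\le Z_0+\dots+Z_{t-1}$, so $A_t$ is disjoint from $Z_t^c$. Hence $W_0\lhd\dots\lhd W_{t-1}\lhd Z_t$, and $A_t+Z_t$ is in $\M$. As $A_t+Z_t\le A_{t+1}$, equality holds. Set $W_t:=Z_t$.

Now let $0\le t\le N$, and let $Z$ be a tight subcurve containing $C_v$, with $W_{t-1}\lhd Z$ if $t>0$. Then $A_t+Z$ is in $\M$ and has $\ep_v=t+1$. So $t<N$ and $W_t\le Z$. Thus the $W_t$ are given by the stated rule, provided they are tails.

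\smallskip
\emph{Third Step.} We show that $W_t$ is a tail. Suppose $W_t=X+Y$, with $X,Y>0$ and $X\cdot Y\le0$. We may assume that $X$ contains $C_v$. Since $\beta_x\ge0$, equation \eqref{square} with $A=A_t$ shows that $A_t+X$ is in $\M$. This contradicts the minimality of $A_{t+1}$.

Suppose $W_t^c=X+Y$, with $X,Y>0$ and $X\cdot Y\le0$. We may assume that $X$ contains $C_1$, so that $Y$ contains neither $C_1$ nor $C_v$. We have $A_{t+1}+X+Y\equiv A_t$ and $A_{t+1}+X\equiv A_t-Y$. Hence \eqref{square} with $A=A_{t+1}$ shows that $A_t-Y$ is in $\M$. This contradicts the minimality of $A_t$.

\smallskip
\emph{Fourth Step.} By \eqref{shift}, the weight $y:=x^{A_N}$ satisfies $\beta_y(Z)=\beta_x(A_N+Z)\ge0$. Suppose that equality holds for a subcurve $Z$ containing $C_v$. If $Z$ does not contain $C_1$, then $A_N+Z$ is in $\M$, against the maximality of $N$. If $Z$ contains $C_1$, then $A_N-Z^c$ is in $\M$, against the minimality of $A_N$. So $y$ is $C_v$-quasistable.
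\end{proof}

The key observation is immediate from \eqref{qs}: \emph{a weight $y$ is $C_v$-quasistable if and only if $y+(\ep_1-\ep_v)/r$ is $C_1$-quasistable.} So a change of base component has the same effect as moving one $r$-th of a point, and we can add the divisor $dP-\sum Q_n$ in $rd$ steps.

Let $\ui=(i_1,\dots,i_d)$ index simple components. Let $v_0,\dots,v_{rd-1}$ be the list $i_1,\dots,i_d$ with each term repeated $r$ times. Set $x_0:=x_L$ and, for $0\le s<rd$,
$$\T^s:=\T(x_s,v_s),\qquad x_{s+1}:=x_s^{[\T^s]}+\frac{\ep_1-\ep_{v_s}}r.$$
By Proposition \ref{greedy} and the observation, each $x_s$ is $C_1$-quasistable, so the recursion is well defined. Set
\begin{equation}\label{Ti}
\T_\ui:=\T^0\sqcup\dots\sqcup\T^{rd-1}.
\end{equation}

\begin{Cor}\label{corA}
If $Q_n$ is a smooth point of $C$ on $C_{i_n}$ for $n=1,\dots,d$, then $[\T_\ui]$ is the twister of $L(dP-\sum Q_n)$.
\end{Cor}

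\begin{proof}
The weight of $L(dP-\sum Q_n)(-[\T_\ui])$ is $x_{rd}$.
\end{proof}

In the Abel--Jacobi case $x_0=0$, so $\T^0$ is empty. For a tail $Z$ not containing $C_1$, the equation $2\beta_{x_s}(Z)=0$ is then \eqref{rule}.

\begin{Exa}\label{low}
Consider the Abel--Jacobi case with $C$ nodal and $\ui=(i,j)$. All tails below avoid $C_1$. The set $\T^1$ consists of the 1-tails containing $C_i$, as in \cite{CE}. A 1-tail is orthogonal to every other tail. Hence for $s=2$ the solutions of \eqref{rule} are the 2-tails containing $C_i$ and $C_j$, and $\T^2$ is the set $\T^2_{i,j}$ of \cite{P1}.

Let $W$ be in $\T^2$ and let $Z$ be a tail containing $C_j$. Suppose that a node joins $W\wedge Z^c$ to $W^c\wedge Z$. Since $Z$ and $Z^c$ are connected, $W$ would have two more terminal points, which is impossible. So $\pr WZ$ is the number of common terminal points of $W$ and $Z$. For $s=3$, the solutions of \eqref{rule} are therefore the 1-tails containing $C_j$, and the 3-tails containing $C_i$ and $C_j$ which share no terminal point with a member of $\T^2$. Each of these 1-tails is $\lhd$-comparable with every other solution. So $\T^3$ is the set $\T^1_j\sqcup\T^3_{i,j}$ of \cite{P1}, and $\T_\ui$ is Pacini's set $\T_{i,j}$.
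\end{Exa}

\section{Tails and fine compactified Jacobians}\label{fine}

\noindent
In this section $C$ is reduced. We often use that the connected components of the complement of a connected subcurve are tails.

Following \cite{V}, a \emph{general V-stability condition} of degree $\ell$ assigns to each tail $Z$ an integer $\mathfrak n_Z$, such that
$$\mathfrak n_Z+\mathfrak n_{Z^c}=\ell+1-k_Z,\qquad \mathfrak n_X+\mathfrak n_Y+X\cdot Y-\mathfrak n_{X+Y}\in\{0,1\}$$
whenever $Z$, $X$, $Y$ and $X+Y$ are tails. For a line bundle $M$ of degree $\ell$, set $b_M(Z):=\deg_ZM-\mathfrak n_Z$. We call $M$ \emph{$\mathfrak n$-stable} if $b_M(Z)\ge0$ for every tail $Z$. Note that
\begin{equation}\label{compl}
b_M(Z)+b_M(Z^c)=k_Z-1.
\end{equation}
So $\mathfrak n$-stable line bundles satisfy the inequality in (J2). By Proposition \ref{structure}, at most one $A$ with $\ep_1(A)=0$ makes $M(-A)$ $\mathfrak n$-stable.

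In general $\mathfrak n$ does not come from a function like $\beta_x$. The next lemma replaces \eqref{submod}.

\begin{Lem}\label{partition}
Let a tail $Z$ be the sum of tails $X_1,\dots,X_m$, and set $\delta:=\sum_{j<h}X_j\cdot X_h$. Then
$$b_M(Z)\ge\sum_jb_M(X_j)-\delta,\qquad b_M(Z^c)\ge\sum_jb_M(X_j^c)-\delta.$$
\end{Lem}

\begin{proof}
We have $k_Z=\sum k_{X_j}-2\delta$. By \eqref{compl}, the two inequalities say that
$$0\le b_M(Z)-\sum_jb_M(X_j)+\delta\le m-1.$$
This is trivial for $m=1$ and holds by definition for $m=2$. By induction, it suffices to find $j$ such that $Z-X_j$ is a tail.

Consider the connected graph whose vertices are the $X_j$, two of them being adjacent if they meet. We need a vertex which is not a cut vertex and meets $Z^c$. This is clear if there are no cut vertices. Otherwise take an end block, with cut vertex $X_h$. Since $X_h^c$ is connected, some other vertex of this block meets $Z^c$.
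\end{proof}

\begin{Prop}\label{least}
Let $M$ be a line bundle of degree $\ell$ on $C$ such that
\begin{equation}\label{half}
b_M(Y^c)\ge0\quad\text{for every tail $Y$ not containing }C_1.
\end{equation}
If $M$ is not $\mathfrak n$-stable, choose a tail $W$ minimal among those with $b_M(W)<0$, replace $M$ by $M(-W)$, and repeat. For any choices, the process ends with an $\mathfrak n$-stable line bundle, and no chosen tail contains $C_1$.
\end{Prop}

\begin{proof}
By \eqref{half}, $W$ does not contain $C_1$. We show that $M':=M(-W)$ satisfies \eqref{half} again. Let $Y$ be a tail not containing $C_1$. We may assume $\pr WY\ne0$.

\smallskip
\emph{Case 1.} Suppose $Y\le W$. Then $\pr WY=Y\cdot W^c$, so $Y+W^c$ is connected. The connected components of $W-Y$ are thus tails, and $b_M\ge0$ on them because $W$ is minimal. Lemma \ref{partition} gives $-1\ge b_M(W)\ge b_M(Y)-Y\cdot(W-Y)$. Hence
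$$b_{M'}(Y)=b_M(Y)+Y\cdot W^c\le k_Y-1,$$
and $b_{M'}(Y^c)\ge0$ by \eqref{compl}.

\smallskip
\emph{Case 2.} In general, $Y^c$ meets $W$, because $\pr WY\ne0$. It also meets $W^c$, since both contain $C_1$. So the connected components $X$ of $Y\wedge W$ and of $Y\wedge W^c$ are tails, and their sum is $Y$. If $X\le W$, we have already shown that $b_{M'}(X^c)\ge0$. If $X\le W^c$, then $b_{M'}(X^c)=b_M(X^c)+W\cdot X\ge W\cdot X$. By Lemma \ref{partition},
$$b_{M'}(Y^c)\ge W\cdot(Y\wedge W^c)-(Y\wedge W)\cdot(Y\wedge W^c)\ge0.$$

\smallskip
It remains to bound the sum $A$ of the tails chosen up to any stage, in terms of the initial $M$. We have $A\ge0$ and $\ep_1(A)=0$. Let $t<t'$ be consecutive values among the coefficients of $A$. In the union of the components with coefficient at most $t$, take the connected component containing $C_1$. Let $Y$ be a connected component of its complement. Then $Y$ is a tail not containing $C_1$, and $\pr AY\ge t'-t$. Condition \eqref{half} for $M(-A)$ gives $\pr AY\le b_M(Y^c)$. So all gaps $t'-t$ are bounded, and hence so is $A$.
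\end{proof}

Every $M$ has a twist satisfying \eqref{half}: take $M(nG)$, where $G\cdot C_i<0$ for all $i\ne1$ and $n$ is large. So every $M$ has exactly one $\mathfrak n$-stable twist.

To apply these results to targets of type (B), we deform $C$ to a nodal curve. The next lemma allows the compactified Jacobian to follow the deformation. Note that $U$ is not assumed to be separated.

\begin{Lem}\label{spread}
Let $S$ be the spectrum of a complete Noetherian local domain, with closed point $0$. Let $U$ be an irreducible $S$-scheme of finite type, which is proper and surjective over a nonempty open subset $S^\circ$ of $S$. Assume that $U$ is proper over a closed subscheme $T$ of $S$, where $T$ is the spectrum of a DVR and meets $S^\circ$. Then the fiber $U_0$ has an open neighborhood in $U$ which is proper over $S$.
\end{Lem}

\begin{proof}
We may assume $U$ integral. We use the construction in the proof of Chow's lemma. Cover $U$ by finitely many nonempty affine open sets $U_\alpha$, and embed each as a dense open set in an integral projective $S$-scheme $\ol U_\alpha$. Let $Y$ be the closure of $\bigcap U_\alpha$ in $\prod_S\ol U_\alpha$, and let $Y'$ be its closure in $U\times_SY$. Then $Y'\to U$ is proper and surjective. The part of $Y'$ over $U_\alpha$ is the graph of the projection $Y\to\ol U_\alpha$, restricted to the preimage of $U_\alpha$. Hence $g\colon Y'\to Y$ is a local isomorphism.

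Over $S^\circ$ and over $T$, the scheme $Y'$ is proper, so $g$ is finite \'etale there. Over $S^\circ$ it has degree 1, being birational. Thus $g_T$ has degree 1 on the generic fiber of $Y_T$, which is nonempty, and hence at some point of $Y_0$. Now $Y_0$ is connected, because $Y$ is connected and proper over the complete local scheme $S$. So $Y'_0\to Y_0$ is an isomorphism.

By proper base change for sheaves of sets \cite[Expos\'e XII, Th\'eor\`eme 5.1]{SGA}, an \'etale sheaf on $Y$ has the same sections over $Y$ as over $Y_0$. So $g$ has a section. It is an open immersion, with image $Y''\supseteq Y'_0$. Let $U'$ be the complement in $U$ of the image of $Y'\setminus Y''$. Then $U'$ is an open neighborhood of $U_0$. Its preimage in $Y'$ is an open subset of $Y''\cong Y$ containing the closed fiber, so it equals $Y''$. Thus $U'$ receives a proper surjective morphism from the proper $S$-scheme $Y$. It follows that $U'$ is separated and universally closed over $S$.
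\end{proof}

We use the following result \cite[Theorem D]{V}. \emph{Let $J'$ be a connected, open and proper subscheme of the scheme of simple torsion-free rank 1 sheaves of degree $\ell$ on a nodal curve. Suppose that $J'$ is the special fiber of a fine compactified Jacobian of some one-parameter smoothing. Then $J'$ is defined by the inequalities $\deg_Z\ge\mathfrak n_Z$ of a general V-stability condition.}

\begin{Prop}\label{classif}
Let $\ol J$ be a fine compactified Jacobian of $f$. There is a general V-stability condition $\mathfrak n$ such that a line bundle on $C$ is in $\ol J$ if and only if it is $\mathfrak n$-stable. In particular, (J1) and (J2) hold for targets of type (B).
\end{Prop}

\begin{proof}
\emph{First Step.} We construct a deformation. We may assume $R$ complete, with uniformizer $\pi$. At a singular point $N$ of $C$, the completed local ring of $\C$ has the form $R[[z,w]]/(\prod_ig_i-\pi h)$. Here $i$ runs over the components through $N$, and $g_i$ reduces modulo $\pi$ to an equation of $C_i$. Introduce three variables $s_i,s'_i,s''_i$ for each pair $(N,i)$, and one more variable $\tau$. Let $S$ be the spectrum of the ring of power series over $R$ in all these variables.

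The map from the deformations of a reduced projective curve to those of its singularities is smooth, and formal deformations of curves are algebraizable (see \cite[Chapter ``Deformation Problems'']{St}). So there is a flat projective family $\X\to S$ with local equations
$$\prod_i(g_i+s_i+s'_iz+s''_iw)=\pi h+\tau,$$
which restricts to $\C$ over the copy of $B$ where all the variables vanish.

Let $S'\subset S$ be given by $\pi=\tau=0$. Let $\kappa$ be an algebraic closure of its function field, and let $C'$ be the fiber over $\kappa$. Over $S'$, the factors in the equations define flat deformations of the $C_i$ inside $\X$, first formally and then by Grothendieck's existence theorem. Let $C'_i\subseteq C'$ be their fibers over $\kappa$.

Consider, in the ambient space with coordinates $z,w$ over $S'$, the loci where one factor is singular, where two are tangent, or where three meet. Each has codimension 3 and is finite over $S'$, so none dominates $S'$. Hence $C'$ is nodal and the $C'_i$ are smooth. They are connected, since $h^0(\O_{C_i})=1$. For $i\ne j$, conservation of number shows that $C'_i$ and $C'_j$ meet in $C_i\cdot C_j$ points. So $C$ and $C'$ have the same general V-stability conditions. The equations also show that the pullback of $\X$ to $\Spec\kappa[[\tau]]$ is a smoothing of $C'$.

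\smallskip
\emph{Second Step.} We extend $\ol J$ over $S$. There are sections of $\X/S$ through smooth points of all the $C_i$, so $\Simp^\ell_{\X/S}$ is a scheme locally of finite type by \cite[Theorem B]{E}. On a curve with planar singularities, line bundles are dense among simple torsion-free rank 1 sheaves \cite[Theorem 2.3]{MRV}. Moreover, $\Pic^\ell_{\X/S}$ is smooth over $S$ with irreducible generic fiber. Hence $\Simp^\ell_{\X/S}$ is irreducible.

Let $S^\circ$ be the locus of smooth fibers. Choose a quasi-compact open subset $U$ of $\Simp^\ell_{\X/S}$ which has the same closed fiber as $\ol J$ and contains everything over $S^\circ$. Then $U_B=\ol J$. Lemma \ref{spread}, with $T=B$, gives an open subset $U'$ with the same closed fiber which is proper over $S$. Over $S^\circ$ it is open and closed in the Picard scheme, hence equal to it. Since $S$ is normal, the geometric fibers of $U'$ are connected. By the result quoted above, applied over $\kappa[[\tau]]$, the fiber of $U'$ over $\kappa$ is defined by a general V-stability condition $\mathfrak n$.

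\smallskip
\emph{Third Step.} A line bundle on $C$ lying in $\ol J$ extends to $\X$, and the extension gives a section of $U'\to S$. Its restrictions to $C$ and $C'$ have the same multidegree, so it is $\mathfrak n$-stable.

Conversely, let $M$ be $\mathfrak n$-stable, and extend it to $\C$. The generic fiber of the extension has a limit in $\ol J$. The limit is given by a maximal Cohen--Macaulay sheaf of rank 1 on the regular surface $\C$, hence by a line bundle. So some twist of $M$ is in $\ol J$. This twist is $\mathfrak n$-stable, and by uniqueness it is $M$.
\end{proof}

Let $J$ be of type (B), and let $Q_n$ be a smooth point of $C$ on $C_{i_n}$, for $n=1,\dots,d$. The divisor $dP-\sum Q_n$ has nonnegative degree on every subcurve containing $C_1$. Hence $L(dP-\sum Q_n)$ satisfies \eqref{half}. We define $\T_\ui$ to be the collection of tails chosen for this line bundle in Proposition \ref{least}. Its sum is the twister, so it does not depend on the choices.

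\section{Further results on twisters}

\noindent
We return to targets of type (A) and assume $C$ reduced. The \emph{dual graph} has vertices $1,\dots,p$, and $C_i\cdot C_j$ edges between distinct vertices $i$ and $j$. Orient its edges. For an edge $e$ from $i$ to $j$, set $\nabla_eA:=\ep_i(A)-\ep_j(A)$. Then $\pr A{A'}=\sum_e\nabla_eA\,\nabla_eA'$.

A \emph{flow} for a weight $x$ is a family of integers $\phi_e$ whose net outflow at each vertex $i$ is $-rx(C_i)$. Equivalently, $\sum_e\phi_e\nabla_eA=-rx(A)$ for every $A$. Set
$$c(n):=\max_{m\in\ze}\Big(mn-\frac{rm^2}2\Big),\qquad\Theta(x):=\min_\phi\sum_ec(\phi_e),$$
where $\phi$ runs over the flows for $x$.

\begin{Prop}\label{formula}
Let $M$ be a line bundle of degree $\ell$ on $C$, with weight $x$ and twister $A$. For every $v$ we have
$$\ep_v(A)=\Theta(x)-\Theta\Big(x+\frac{\ep_v-\ep_1}r\Big).$$
\end{Prop}

\begin{proof}
We claim that $\Theta(y)=-r\beta_y(A)$ for every weight $y$ such that $y^A$ is semistable. For any flow $\phi$ for $y$,
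$$\sum_ec(\phi_e)\ge\sum_e\Big(\phi_e\nabla_eA-\frac r2(\nabla_eA)^2\Big)=-r\beta_y(A).$$
Semistability says that $|ry^A(Z)|\le\frac r2k_Z$ for every subcurve $Z$. By the integral max-flow min-cut theorem, there is a flow $\eta$ for $y^A$ with $|\eta_e|\le r/2$ for every $e$. Then $\phi_e:=\eta_e+r\nabla_eA$ is a flow for $y$. The integer $\nabla_eA$ is a nearest integer to $\phi_e/r$, so it attains the maximum defining $c(\phi_e)$. This proves the claim.

By \eqref{qs}, the claim applies both to $y=x$ and to $y=x+(\ep_v-\ep_1)/r$. Subtracting gives the formula.
\end{proof}

\begin{Prop}\label{sharp}
Let $1\le n\le d$. There are a nodal curve $C$ and points $Q_1,\dots,Q_d$ with the following property, for $\mu=0$. However the twister of $\O_C(dP-\sum Q_j)$ is written as a sum of sets of nested tails, at least $d-n+1$ of the sets contain a tail $Z$ with $k_Z\ge2n-1$.
\end{Prop}

\begin{proof}
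Set $m:=d-n+1$. Let the dual graph consist of an edge joining the vertices 1 and 2, and of $2n-2$ further paths of length $m$ joining them, with disjoint interiors. Take all the $Q_j$ on $C_2$. Let $A$ have coefficient $0$ on $C_1$ and $m$ on $C_2$, and let its coefficients be $0,1,\dots,m$ along each of the further paths.

The line bundle $\O_C(dP-\sum Q_j)(-A)$ has degree $-d+m+2n-2=n-1$ on $C_2$, degree $1-n$ on $C_1$, and degree 0 elsewhere. A subcurve $Z$ containing exactly one of $C_1$ and $C_2$ has $k_Z\ge2n-1$. So this line bundle is quasistable, and $A$ is the twister.

If $A$ is a sum of tails, then none of them contains $C_1$, and exactly $m$ contain $C_2$. These $m$ tails have $k_Z\ge2n-1$. Since $C_1$ meets $C_2$, no two of them are related by $\lhd$.
\end{proof}

\section{Extending the degree-$d$ Abel map}

\noindent
The special fiber of $\dot\C^d$ is the disjoint union of the divisors
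$$\dot C_\ui:=\dot\C^d\cap(C_{i_1}\times\dots\times C_{i_d}),$$
where the $C_{i_n}$ are simple. The projection $\xi\colon\dot\C^d\times_B\C\to\C$ is smooth, so its source is regular. Let $\Delta_n$ be the divisor on which the $n$-th and the last coordinates agree. Define
\begin{equation}\label{Ldot}
\dot\L:=\xi^*\big(\L(d\Sigma)\big)\otimes\O_{\dot\C^d\times_B\C}\Big(-\sum_{n=1}^d\Delta_n-\sum_\ui\dot C_\ui\times[\T_\ui]\Big).
\end{equation}
Here $\T_\ui$ is given by \eqref{Ti} for type (A), and at the end of Section \ref{fine} for type (B).

\begin{Thm}\label{main}
Let $f\colon\C\to B$ be a regular model with a section, let $J$ be of type (A) or (B), and let $\L$ and $L$ be as in Section \ref{jac}. Let $d\ge1$, and let $Q_n$ be a smooth point of $C$ on $C_{i_n}$, for $n=1,\dots,d$. Then
$$L(dP-Q_1-\dots-Q_d)\otimes\O_\C\Big(-\sum_{Z\in\T_\ui}Z\Big)\Big|_C$$
is in $J$, and the Abel--N\'eron map $\alpha^d_\L$ is induced by $\dot\L$. Moreover,
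$$[\T_\ui]=[\N^1]+\dots+[\N^d],$$
where $\N^n$ is a set of nested tails containing $Q_n$ and not $P$. In the Abel--Jacobi case, items (i)--(iii) of the theorem in the Introduction hold.
\end{Thm}

\begin{proof}
Let $L'$ be the line bundle in the statement. It is in $J$ by Corollary \ref{corA} for type (A), and by Propositions \ref{least} and \ref{classif} for type (B).

Near $\dot C_\ui\times C$, the last sum in \eqref{Ldot} agrees with $\xi^*[\T_\ui]$. So the restriction of $\dot\L$ to the fiber over $(Q_1,\dots,Q_d)$ is $L'$. Hence $\dot\L$ induces a morphism $\dot\C^d\to J$. It agrees with $\alpha^d_\L$ over $K$, and therefore everywhere, by the uniqueness in the N\'eron mapping property.

Apply Proposition \ref{structure} to $A=[\T_\ui]$. Here $y(Z)=\deg_ZL'-\deg_ZL$, so its hypothesis is (J2). This gives the sets $\N^n$.

Consider now the Abel--Jacobi case. Item (i) is Corollary \ref{corA}, together with the remark after it and Example \ref{low}. If a tail $Z$ does not contain $C_1$, quasistability at $Z^c$ gives $y(Z)=\deg_ZL'<k_Z/2$. So Proposition \ref{structure} gives the bounds in (ii). If the $n$-th bound could be lowered, only $d-n$ of the sets could contain a tail with $k_Z\ge2n-1$. This contradicts Proposition \ref{sharp}.

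For (iii), let $x:=d\ep_1-\sum\ep_{i_n}$. Since $r=2$, we have $c(n)=\lfloor n^2/4\rfloor$. A system of paths as in (iii), where paths of length zero are allowed, gives a flow for $x+(\ep_v-\ep_1)/2$ with $|\phi_e|\le n_e$. Conversely, such a flow decomposes into directed paths and cycles. Discarding the cycles gives a system with $n_e\le|\phi_e|$. Hence $\theta_v=\Theta(x+(\ep_v-\ep_1)/2)$, and Proposition \ref{formula} gives $a_v=\theta_1-\theta_v$.
\end{proof}

\begin{Exa}\label{triangle}
Let $C$ be a nodal curve whose dual graph is a triangle. Consider the Abel--Jacobi case with $d=3$, and take $Q_1,Q_2,Q_3$ on $C_2$. Rule \eqref{rule} gives
$$\T^2=\{C_2\},\qquad\T^4=\{C_2+C_3\},\qquad\T^1=\T^3=\T^5=\emptyset.$$
So the twister is $2C_2+C_3$, and the twisted line bundle has degree 0 on every component. Counting paths gives $(\theta_1,\theta_2,\theta_3)=(6,4,5)$, and hence the same coefficients. Any two tails of $C$ share a terminal point. So, unlike in degrees 1 and 2, the twister cannot be written with distinct tails having disjoint sets of terminal points.
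\end{Exa}

\end{document}
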